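\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[linktocpage,colorlinks]{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\F_q}
\newcommand{\Fm}{\F_{q^m}}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\nul}{null}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[MSRD Codes Are of Cauchy Type]{Linear MSRD Codes over Large Fields Are of Cauchy Type:\\ An Inverse Theorem}
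\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that optimality in the sum-rank metric forces algebraic structure. Suppose that $q$ exceeds a fixed power of $m\log q$, and consider any $\Fm$-linear maximum sum-rank distance code with block lengths between $2$ and $m$. We show that, outside a sparse set of entries, a systematic matrix of the code is the entrywise quotient of two matrices of rank $(m\log q)^{O(1)}$. This is the shape of the systematic matrices of linearized Reed-Solomon codes and of their twisted versions. Nothing is assumed on the number of blocks or on the dimension, and the result extends to codes which, together with their duals, are close to the Singleton bound. As consequences, we determine the main term in the exponent of the density of long maximum sum-rank distance codes, and we give a single polynomial-time test that distinguishes all of them from random codes.
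\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Codes in the sum-rank metric are used in multishot network coding \cite{NU} and in distributed storage \cite{MPK}. Those attaining the Singleton bound are called maximum sum-rank distance (MSRD) codes. The basic examples are the linearized Reed-Solomon codes of Mart\'inez-Pe\~nas \cite{MP18}. Neri \cite{Neri} described them in a quotient of a skew polynomial ring and obtained the larger family of twisted linearized Reed-Solomon codes, which extends the constructions in \cite{Sheekey,BPR}. Other MSRD codes come from extended Moore matrices \cite{MP22}, and codes close to the Singleton bound come from division algebras over function fields \cite{BC}.

Random $\Fm$-linear codes are MSRD when $m$ is large compared with the other parameters \cite{OPB}, whereas the known long MSRD codes of large dimension and codimension are built algebraically. This raises the question of whether long MSRD codes \emph{must} be algebraic. In the Hamming metric, the inverse theorems available have one of two kinds of hypothesis. Either the length is comparable with the size of the field, as in Segre's theorem \cite{Segre} and its recent extensions \cite{ArcsOdd,ArcsEven}, or the Schur square is already known to be small \cite{MZ,Inverse}. For MSRD codes there are bounds on the length \cite{BGR,AZ}, a characterization by superregular matrices \cite{AMN}, and density estimates \cite{GHRW}. We are not aware of a published structure theorem that applies to arbitrary dimension and block lengths.

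\medskip

In this paper we prove such a theorem. Its model is the description of generalized Reed-Solomon codes by the Cauchy matrices $(p_up'_b/(\lambda_u-\lambda_b))_{u,b}$, due to Roth and Seroussi \cite{RS}; see \cite{NeriCauchy} for a rank-metric analogue. Here the numerator has rank one and the denominator has rank two. Let $c=(m\log q)^{A}$, for a suitable absolute constant $A$, and let $q\geq c^2$. We show in Theorem \ref{thm:main} and Corollary \ref{cor:main} that every $\Fm$-linear MSRD code with block lengths $2\leq n_i\leq m$ has a systematic generator matrix $(\Id\mid G)$ with
\begin{equation}\label{eq:intro}
 G_{ub}=\frac{P_{ub}}{D_{\beta(u)\beta(b)}},\qquad \rk(P)\leq c,\quad \rk(D)\leq c,
\end{equation}
wherever the denominator is nonzero. In this formula $\beta(u)$ is the block containing the coordinate $u$, and $D$ is an $\ell\times\ell$ matrix with at most $c\ell$ zeros, where $\ell$ is the number of blocks. The bound $c$ is independent of the length and of the dimension. For comparison, linearized Reed-Solomon codes have up to $q-1$ blocks. For fixed $m$ and large $q$ one can even take $D$ of bounded rank, if $P$ is allowed to have rank $q^{\varepsilon}$. The theorem also covers codes with small Singleton defect, so it is a partial converse to the algebraic constructions.

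We derive two consequences. The proportion of MSRD codes among the codes of length $N$ and dimension $k$ is at most $q^{-m(k(N-k)-2cN)}$; see Corollary \ref{cor:density}. For fixed $m$, the exponent of the bound in \cite{GHRW} is only linear in $N$. Moreover, one rank computation distinguishes every MSRD code with sufficiently large parameters from a random code; see Corollary \ref{cor:dist}. Distinguishers were known for specific families, such as generalized Reed-Solomon codes \cite{CGGOT} and linearized Reed-Solomon codes \cite{HBH,HH,ABC}. The conclusion \eqref{eq:intro} is weaker than a classification up to equivalence, and our constants are very large, so these results are asymptotic in nature.

\medskip

The proof compares two counts. There are few $t\times s$ matrices whose columns are in general position, once $t$ is polylogarithmic in the field size and $s$ is large enough (Theorem \ref{thm:count}). On the other hand, the isometries of the sum-rank metric produce a whole family of such matrices from a single code, as in \cite{AMN}. The differential of this family must therefore have small rank (Theorem \ref{thm:quadratic}). Its entries are products of two entries of $G$, and solving the resulting quadratic relations gives \eqref{eq:intro}.

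Three known techniques enter the argument: the pinning, or correlation rounding, method of \cite{Montanari,RT}; a second moment computation for a planted distribution, of the kind used in \cite{MNSZ}; and the use of a Hilbert function to bound the size of a set from below, as in \cite{NW}. Sets of points in general position in the plane have been counted by a different method in \cite{RW}.

\medskip

Section \ref{sec:prelim} fixes the notation and introduces codes of Cauchy type. The upper bound on the number of matrices is proved in Section \ref{sec:count}, and the quadratic relations in Section \ref{sec:quadratic}. Section \ref{sec:main} contains the inverse theorem. In Section \ref{sec:consequences} we give its applications and examine its hypotheses. Section \ref{sec:conclusions} collects some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sum-Rank Metric Codes}

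Throughout, $q$ is a prime power, $Q\coloneqq q^m$ and $\LL\coloneqq\F_Q$. Logarithms are in base $2$. The set $[N]=\{1,\ldots,N\}$ is partitioned into blocks $B_1,\ldots,B_\ell$, whose sizes satisfy
$$2\leq n_i\coloneqq|B_i|\leq m .$$
We write $\beta(u)=i$ when $u\in B_i$. The \textbf{sum-rank weight} of $y\in\LL^N$ is
$$\wt(y)\coloneqq\sum_{i=1}^{\ell}\dim_{\Fq}\langle y_u : u\in B_i\rangle_{\Fq}.$$
It is at most the number of nonzero entries of $y$.

A \textbf{code} is an $\LL$-subspace $\C\subseteq\LL^N$ of dimension $k$, with $1\leq k\leq N-1$. Its minimum distance $d$ is the least weight of a nonzero codeword, and $\C^\perp$ is its dual for the standard inner product.

\begin{definition}
The \textbf{defect} of $\C$ is the nonnegative integer $N-k+1-d$. A code of defect $0$ is called \textbf{MSRD}.
\end{definition}

\begin{theorem}[{\cite[Theorem 5]{MP19}}]\label{thm:dual}
The dual of an $\LL$-linear MSRD code is MSRD.
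\end{theorem}

\subsection{Systematic Matrices}

An \textbf{information set} of $\C$ is a set $I\subseteq[N]$ such that the projection $\C\to\LL^I$ is bijective. We always put $J\coloneqq[N]\setminus I$. The \textbf{systematic matrix} of $\C$ at $I$ is the matrix $G\in\LL^{I\times J}$ such that $\C=\{(z,zG): z\in\LL^I\}$. In this situation $J$ is an information set of $\C^\perp$, with systematic matrix $-G^\top$. We denote by $G_{R,S}$ the submatrix with rows in $R$ and columns in $S$.

\begin{definition}
Let $g\geq0$. A matrix over $\LL$ with $t$ rows is \textbf{$g$-independent} if no $t+g$ of its columns lie in a common linear hyperplane of $\LL^t$.
\end{definition}

\begin{lemma}\label{lem:sub}
If $\C$ has defect at most $g$, then every submatrix of a systematic matrix of $\C$ is $g$-independent.
\end{lemma}

\begin{proof}
Suppose that $|R|=t$ and that a nonzero $w\in\LL^R$ is orthogonal to $t+g$ columns of $G_{R,S}$. Extend $w$ by zeros to $z\in\LL^I$. The nonzero codeword $(z,zG)$ has at least $(k-t)+(t+g)$ zero entries. Its weight is then at most $N-k-g<d$, a contradiction.
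\end{proof}

\begin{lemma}\label{lem:info}
If $\C$ has defect at most $g$ and $k\leq N-\ell$, then $\C$ has an information set containing at most $g$ whole blocks.
\end{lemma}

\begin{proof}
Let $I_1$ be obtained from $[N]$ by deleting one element of each block, and let $k_1$ be the dimension of the projection of $\C$ on $I_1$. Choose an information set $I$ with $|I\cap I_1|=k_1$. It contains at most $k-k_1$ whole blocks, so we may assume that $k_1<k$.

Delete one element of $I\setminus I_1$ from $I\cup I_1$. The projection of $\C$ on the remaining set has dimension $k-1$, so a nonzero codeword vanishes on it. Hence $|I_1|+k-k_1-1\leq k-1+g$. Since $|I_1|\geq k$, we get $k-k_1\leq g$.
\end{proof}

\subsection{Codes of Cauchy Type}

For $D\in\LL^{\ell\times\ell}$ and $G\in\LL^{I\times J}$, define
$$D\star G\coloneqq\big(D_{\beta(u)\beta(b)}\,G_{ub}\big)_{u\in I,\,b\in J}.$$

\begin{definition}\label{def:cauchy}
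A code is of \textbf{Cauchy type $(c_1,c_2)$} if there are a systematic matrix $G$ of the code and a matrix $D\in\LL^{\ell\times\ell}$ such that
\begin{enumerate}
\item $\rk(D)\leq c_1$, and $D$ has at most $c_1\ell$ zero entries;
\item $\rk(D\star G)\leq c_2$.
\end{enumerate}
\end{definition}

With $P\coloneqq D\star G$, this is the representation \eqref{eq:intro}. By transposition, a code is of Cauchy type $(c_1,c_2)$ if and only if its dual is. When $D_{ij}=\lambda_i-\lambda_j$, the rank of $D\star G$ is a displacement rank, a notion that goes back to \cite{KKM}.

\begin{example}\label{ex:lrs}
Let $\theta$ generate $\mathrm{Gal}(\LL/\Fq)$, and let $\alpha_1,\ldots,\alpha_\ell\in\LL^*$ have pairwise distinct norms $\lambda_1,\ldots,\lambda_\ell$. Choose elements $\omega_u\in\LL$ that are $\Fq$-independent within each block. As in \cite{MP18,Neri}, a skew polynomial $F=\sum_jf_jX^j\in\LL[X;\theta]$ is evaluated at a coordinate $u\in B_i$ by
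$$\mathrm{ev}(F)_u\coloneqq\sum_jf_j\,\alpha_i\theta(\alpha_i)\cdots\theta^{j-1}(\alpha_i)\,\theta^j(\omega_u).$$
Let $\Lambda$ be the map that multiplies the $i$-th block by $\lambda_i$. Then $\mathrm{ev}(X^mF)=\Lambda\,\mathrm{ev}(F)$.

Let $\C$ be a $k$-dimensional code consisting of evaluations of skew polynomials of degree less than $k+e$. We get $\dim(\C+\Lambda\C)\leq k+e+m$. Moreover, row reduction gives $\dim(\C+\Lambda\C)=k+\rk(D\star G)$, where $D_{ij}=\lambda_i-\lambda_j$. Thus $\C$ is of Cauchy type $(2,m+e)$. The value $e=0$ gives linearized Reed-Solomon codes, and $e=1$ covers the $\LL$-linear twisted linearized Reed-Solomon codes of \cite{Neri}.
\end{example}

The next lemma shows that Definition \ref{def:cauchy} is very restrictive.

\begin{lemma}\label{lem:few}
Let $n\coloneqq\max_in_i$. The number of codes of Cauchy type $(c_1,c_2)$ in $\LL^N$ is at most
$$2^N\,Q^{(2+n^2)c_1\ell+c_2N}.$$
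\end{lemma}

\begin{proof}
There are at most $2^N$ choices for $I$. Writing a matrix of small rank as a product of two thin matrices, we find at most $Q^{2c_1\ell}$ choices for $D$ and at most $Q^{c_2N}$ for $D\star G$. These data determine all but at most $n^2c_1\ell$ entries of $G$.
\end{proof}

\section{Counting \texorpdfstring{$g$}{g}-Independent Matrices}\label{sec:count}

From now on, $g\geq0$ and $M\geq1$ are integers, and we set
\begin{equation}\label{eq:param}
\begin{gathered}
\gamma\coloneqq g+1,\qquad \rho\coloneqq2\gamma m(M+3),\qquad t\coloneqq m\rho,\qquad h\coloneqq t+g,\\
\kappa\coloneqq512\,t^3\,\lceil Q^{1/M}\rceil\,\lceil\log Q\rceil,\qquad s\coloneqq\kappa^7 .
\end{gathered}
\end{equation}
The integer $M$ is a free parameter, which will be chosen in Corollary \ref{cor:main}. Observe that $gm\leq t$, that $h\leq2t$, and that
\begin{equation}\label{eq:kappa}
\kappa\geq64h^3Q^{1/M},\qquad \kappa\geq t\log Q .
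\end{equation}

\subsection{Random Vectors and Hyperplanes}

We first show that a small sample from any distribution without large atoms is likely to have too many points on a hyperplane. Put
$$\alpha\coloneqq\big(8h^2Q^{\gamma(M+2)}\big)^{-1}.$$

\begin{proposition}\label{prop:plant}
Let $\nu$ be a probability distribution on $\LL^t$ with $\nu(x)\leq\alpha$ for all $x$, and let $X_1,\ldots,X_\kappa$ be independent samples from $\nu$. With probability at least $2/3$, some $h$ of these samples lie in a common hyperplane.
\end{proposition}

\begin{proof}
For a finite sequence $y$ of vectors, let $\nul(y)$ be its length minus the dimension of its span. A subspace of dimension $a$ has $\nu$-measure at most $Q^a\alpha$. Hence
\begin{equation}\label{eq:dep}
\PP\big(\nul(X_1,\ldots,X_i)>0\big)\leq(1+Q+\cdots+Q^{i-1})\,\alpha\leq Q^i\alpha .
\end{equation}

\noindent\textbf{Step I: Many hyperplanes have measure close to $1/Q$.}
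For $w\in\LL^t$, put $p(w)\coloneqq\nu(w^\perp)$. If $w$ is uniform, then $\E\,p(w)\geq1/Q$. Two linearly independent vectors both lie in $w^\perp$ with probability $Q^{-2}$, so the first inequality in \eqref{eq:dep} gives $\E\,p(w)^2\leq Q^{-2}+2Q\alpha$. Thus $\E(p(w)-1/Q)^2\leq2Q\alpha$. By Markov's inequality, the set
$$W\coloneqq\Big\{w\in\LL^t : \Big|p(w)-\frac1Q\Big|\leq\frac1{hQ}\Big\}$$
has density at least $1-2h^2Q^3\alpha\geq1/2$. Since $p(0)=1$, we have $0\notin W$.

\medskip
\noindent\textbf{Step II: Planting a hyperplane.}
Choose $w\in W$ uniformly, and then draw $Y_1,\ldots,Y_h$ independently from $\nu$ conditioned on $w^\perp$. The joint law of any $i$ of these vectors has, with respect to $\nu^{\otimes i}$, the density
\begin{equation}\label{eq:planted}
y\longmapsto\frac1{|W|}\sum_{w\in W,\ w\perp y}p(w)^{-i}
\leq\frac{2}{Q^t}\cdot Q^{t-i+\nul(y)}\cdot\frac{Q^i}{(1-1/h)^h}\leq8\,Q^{\nul(y)} .
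\end{equation}

The vectors $Y_1,\ldots,Y_h$ lie in a hyperplane, so their nullity is at least $h-t+1=\gamma$. Appending a vector raises the nullity by at most one. Hence there is $j\leq h$ such that the event $\nul(Y_1,\ldots,Y_j)=\gamma$ has probability at least $1/h$. We fix such a $j$ and condition on this event.

For $T\subseteq[j]$, let $f_T$ be the density of the conditional law of $(Y_a)_{a\in T}$ with respect to $\nu^{\otimes|T|}$, and put $f\coloneqq f_{[j]}$. Conditioning multiplies the bound \eqref{eq:planted} by at most $h$, and every subsequence now has nullity at most $\gamma$. Therefore
\begin{equation}\label{eq:densities}
f_T(y)\leq8hQ^\gamma\ \text{ for all }y,\qquad f_T(y)\leq8h\ \text{ if }\nul(y)=0 .
\end{equation}

\medskip
\noindent\textbf{Step III: The second moment.}
Let $Z$ be the average of $f(X_{\pi(1)},\ldots,X_{\pi(j)})$ over all injections $\pi:[j]\to[\kappa]$. Then $\E Z=1$. If $Z>0$, then some $j$ samples have nullity $\gamma$. Together with any $h-j$ further samples, they span a space of dimension at most $h-\gamma=t-1$. So it suffices to prove that $\PP(Z>0)\geq2/3$.

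Consider two injections whose images have exactly $i$ elements in common. We integrate the product of the two corresponding terms over the samples that are not shared. What remains is a product $f_Tf_{T'}$ with $|T|=|T'|=i$, both factors being evaluated at the shared samples in suitable orders. Each factor has mean $1$. By \eqref{eq:dep} and \eqref{eq:densities}, the mean of the product is
\begin{itemize}
\item equal to $1$, if $i=0$;
\item at most $8h+(8hQ^\gamma)^2Q^{\gamma M}\alpha=8h+8$, if $1\leq i\leq\gamma M$, as one sees by separating the cases in which the shared samples are linearly independent and linearly dependent;
\item at most $8hQ^\gamma$, for every $i$.
\end{itemize}
Two independent uniform injections have at least $i$ common values with probability at most $(h^2/\kappa)^i$. By \eqref{eq:kappa}, $h^2/\kappa\leq(64hQ^{1/M})^{-1}$. Hence
$$\E Z^2\leq1+\frac{8h+8}{64h}+\frac{8hQ^\gamma}{(64hQ^{1/M})^{\gamma M+1}}\leq1+\frac14+\frac18 .$$
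The Cauchy-Schwarz inequality gives $\PP(Z>0)\geq(\E Z)^2/\E Z^2\geq2/3$.
\end{proof}

\subsection{The Entropy Bound}

The columns of a random $g$-independent matrix are not independent random variables. However, a given number of them become almost independent after conditioning on some of the others. This allows us to apply Proposition \ref{prop:plant}. We write $H$ for the Shannon entropy.

\begin{theorem}\label{thm:count}
If $Q\geq\kappa^3$, then the number of $g$-independent $t\times s$ matrices over $\LL$ is at most $q^{\rho s/2}$.
\end{theorem}

\begin{proof}
We may assume that the set $\Omega$ of these matrices is nonempty. Let $X_1,\ldots,X_s$ be the columns of a uniform element of $\Omega$, and put
$$e_i\coloneqq H(X_{i+1}\mid X_1,\ldots,X_i),\qquad 0\leq i<s .$$
The law of the columns is invariant under permutations. Hence $\kappa\geq t\log Q\geq e_0\geq e_1\geq\cdots\geq0$. The chain rule gives $\log|\Omega|=\sum_ie_i$.

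Let $z\coloneqq2\kappa^2$. The $2\kappa^4$ differences $e_{jz}-e_{(j+1)z}$, for $0\leq j<2\kappa^4$, are defined because $4\kappa^6<s$, and their sum is at most $\kappa$. So there is an index $i$ with $i+z\leq4\kappa^6$ and
$$z(e_i-e_{i+z})\leq1/\kappa .$$
Write $\sigma\coloneqq(X_1,\ldots,X_i)$. Let $\mu_\sigma$ be the law of $(X_{i+1},\ldots,X_{i+z})$ given $\sigma$. By symmetry, its $z$ marginals are all equal to one distribution $\nu_\sigma$. The Kullback-Leibler divergence satisfies
\begin{equation}\label{eq:KL}
\E_\sigma\,\mathrm{KL}\big(\mu_\sigma\,\|\,\nu_\sigma^{\otimes z}\big)=\sum_{a=0}^{z-1}(e_i-e_{i+a})\leq1/\kappa .
\end{equation}

Given $\sigma$, we call a vector $x$ \emph{light} if $\nu_\sigma(x)\leq\alpha/\kappa$. We call $\sigma$ \emph{bad} if the light vectors have total mass at least $1/\kappa$.

Suppose that $\sigma$ is bad, and take $z$ independent samples from $\nu_\sigma$. The number of light samples is binomial with mean at least $2\kappa$. By Chebyshev's inequality, it is at least $\kappa$ with probability at least $3/4$. Given their positions, the light samples are independent and follow a distribution whose atoms are at most $\alpha$. By Proposition \ref{prop:plant}, the matrix formed by the $z$ samples is $g$-independent with probability at most $1-\frac34\cdot\frac23=\frac12$.

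Under $\mu_\sigma$, instead, this event has probability $1$. Hence $\mathrm{KL}(\mu_\sigma\,\|\,\nu_\sigma^{\otimes z})\geq1$ for every bad $\sigma$. By \eqref{eq:KL}, $\sigma$ is bad with probability at most $1/\kappa$.

There are at most $\kappa/\alpha$ vectors that are not light. If $\sigma$ is not bad, then by first revealing whether the sample is light we obtain
$$H(\nu_\sigma)\leq1+\log(\kappa/\alpha)+\frac{t\log Q}{\kappa}\leq2+\log(\kappa/\alpha).$$
The bad values of $\sigma$ contribute at most $(t\log Q)/\kappa\leq1$ to $e_i=\E_\sigma H(\nu_\sigma)$. Thus $e_i\leq3+\log(\kappa/\alpha)$. Since $i\kappa\leq4s$, we get
$$\log|\Omega|\leq i\kappa+se_i\leq s\big(7+\log(\kappa/\alpha)\big)=s\big(\log(1024h^2\kappa)+\gamma(M+2)\log Q\big).$$
Finally, $1024h^2\kappa\leq\kappa^3\leq Q$, so that $|\Omega|\leq Q^{\gamma(M+3)s}=q^{\rho s/2}$.
\end{proof}

\section{Quadratic Relations in Systematic Matrices}\label{sec:quadratic}

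Up to this point we have only used the Hamming distance of the code. We now use the isometries of the sum-rank metric.

Let $G\in\LL^{I\times J}$ be a systematic matrix of a code $\C$. Let $U\subseteq I$, and let $v:U\to J$ be a map such that $u$ and $v(u)$ lie in the same block for every $u\in U$. For $a\in I$ and $b\in J$, define
\begin{equation}\label{eq:phi}
\varphi_{ab}\coloneqq\big(G_{a,v(u)}\,G_{u,b}\big)_{u\in U}\in\LL^U .
\end{equation}
The first factor consists of coordinates of a word of $\C$, and the second of coordinates of a word of $\C^\perp$. The following result says that there are many linear relations among these componentwise products.

\begin{theorem}\label{thm:quadratic}
Assume that $q\geq\kappa^{16}$ and that $\C$ has defect at most $g$. Let $R\subseteq I$ and $S\subseteq J$, with $|R|=t$ and $|S|=s$. Then
$$\dim_\LL\langle\varphi_{ab} : a\in R,\ b\in S\rangle<\rho s=\frac{ts}{m}.$$
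\end{theorem}

\begin{proof}
Put $r\coloneqq\rho s$, so that $2\leq r<\kappa^8\leq\sqrt q$. Suppose that the dimension is at least $r$. Then there are a set $U_0\subseteq U$ of size $r$ and pairs $(a_1,b_1),\ldots,(a_r,b_r)\in R\times S$ such that the matrix
\begin{equation}\label{eq:jac}
\big(G_{a_i,v(u)}\,G_{u,b_i}\big)_{i\in[r],\,u\in U_0}
\end{equation}
is invertible.

\medskip
\noindent\textbf{Step I: A family of isometric codes.}
For $x\in\Fq^{U_0}$, consider the $\LL$-linear automorphism of $\LL^N$ that replaces $y_u$ by $y_u+x_uy_{v(u)}$ for each $u\in U_0$, and fixes all other coordinates. It preserves the $\Fq$-span of the entries of each block. Hence the image $\C_x$ of $\C$ has defect at most $g$.

The code $\C_x$ is generated by $(T(x)\mid G)$, where $T(x)$ is obtained from the identity matrix by adding $x_u$ times column $v(u)$ of $G$ to column $u$, for each $u\in U_0$. Put
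$$\Delta(x)\coloneqq\det T(x),\qquad G(x)\coloneqq T(x)^{-1}G,\qquad f_i(x)\coloneqq G(x)_{a_ib_i}-G_{a_ib_i}.$$
If $\Delta(x)\neq0$, then $G(x)$ is the systematic matrix of $\C_x$ at $I$. By Lemma \ref{lem:sub}, its submatrix $G(x)_{R,S}$ is $g$-independent. Theorem \ref{thm:count} therefore shows that the set
$$V\coloneqq\{(f_1(x),\ldots,f_r(x)) : x\in\Fq^{U_0},\ \Delta(x)\neq0\}$$
satisfies $|V|\leq q^{r/2}$.

\medskip
\noindent\textbf{Step II: The differential.}
Now regard the $x_u$ as indeterminates. Each of them occurs in only one column of $T(x)$. Hence $\Delta$ and the products $\Delta f_i$ are polynomials of degree at most one in each variable. Since $T(0)=\Id$, we have the power series expansion
$$f_i(x)=-\sum_{u\in U_0}G_{a_i,v(u)}\,G_{u,b_i}\,x_u+(\text{terms of degree at least }2).$$
By the invertibility of \eqref{eq:jac}, the linear parts of $f_1,\ldots,f_r$ are linearly independent. Looking at terms of lowest degree, we deduce that the monomials $f^e=f_1^{e_1}\cdots f_r^{e_r}$, for $e\in\mathbb Z_{\geq0}^r$, are linearly independent over $\LL$.

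\medskip
\noindent\textbf{Step III: A lower bound for $|V|$.}
For $|e|\coloneqq e_1+\cdots+e_r\leq q-2$, consider
$$F_e\coloneqq\Delta^{q-1}f^e=\Delta^{q-1-|e|}\prod_{i=1}^r(\Delta f_i)^{e_i}.$$
These are linearly independent polynomials of degree less than $q$ in each variable. Hence they are linearly independent as functions on $\Fq^{U_0}$, and the matrix $(F_e(x))_{x,e}$ has rank $\binom{r+q-2}{r}$.

If $\Delta(x)=0$, then row $x$ of this matrix is zero, because $q-1-|e|\geq1$. Otherwise, it is a scalar multiple of $(y^e)_e$ for some $y\in V$. So the rank is at most $|V|$, and
$$|V|\geq\binom{r+q-2}{r}\geq\Big(\frac qr\Big)^r>q^{r/2}.$$
This contradicts Step I.
\end{proof}

\section{The Inverse Theorem}\label{sec:main}

\subsection{Solving the Relations}

A linear relation that involves the vectors $\varphi_{ab}$ for a single new column $b$ can be solved for the entries $G_{ub}$. This is how the quotient \eqref{eq:intro} arises.

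\begin{theorem}\label{thm:main}
Let $t$ and $\kappa$ be as in \eqref{eq:param}, and assume that $q\geq\kappa^{16}$. If $\C$ and $\C^\perp$ have defect at most $g$, then $\C$ is of Cauchy type $(2t,\kappa^8)$. In particular, this holds with $g=0$ for every MSRD code.
\end{theorem}

\begin{proof}
The last assertion follows from the first by Theorem \ref{thm:dual}. Since $N\geq2\ell$, one of $k$ and $N-k$ is at most $N-\ell$. Both the hypothesis and the conclusion are invariant under duality, so we assume that $k\leq N-\ell$. If $k<t$, we can take $D$ to be the all-ones matrix. Thus we also assume that $k\geq t$.

Let $I$ be an information set as in Lemma \ref{lem:info}, and let $G$ be the systematic matrix at $I$. For each block $B_i\not\subseteq I$, choose $v_i\in B_i\setminus I$. Let $U$ be the set of elements of $I$ that lie in such blocks, and put $v(u)\coloneqq v_{\beta(u)}$ for $u\in U$. Then $|I\setminus U|\leq gm\leq t$.

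Fix $R\subseteq I$ with $|R|=t$. With the notation \eqref{eq:phi}, define for $S\subseteq J$
$$\Sigma(S)\coloneqq\langle\varphi_{ab} : a\in R,\ b\in S\rangle\subseteq\LL^U .$$
Start from $S=\emptyset$. As long as there is a column $b$ with $\dim\Sigma(S\cup\{b\})\geq\dim\Sigma(S)+\rho$, add it to $S$. By Theorem \ref{thm:quadratic}, this procedure stops with $|S|<s$. Let $\Sigma$ be the final space $\Sigma(S)$, so that $\dim\Sigma\leq t(s-1)$. For every $b\in J$, the linear map
$$\psi_b:\LL^R\longrightarrow\LL^U/\Sigma,\qquad w\longmapsto\sum_{a\in R}w_a\varphi_{ab}+\Sigma,$$
has rank less than $\rho$.

A block contains at most $m$ elements of $J$, and $m(\rho-1)<t$. Hence for every $j\in[\ell]$ there is a nonzero $w^{(j)}\in\LL^R$ such that $\psi_b(w^{(j)})=0$ for all $b\in B_j\cap J$. Define
$$D_{ij}\coloneqq\begin{cases}\sum_{a\in R}w^{(j)}_a\,G_{a,v_i}&\text{if }B_i\not\subseteq I,\\[2pt] 1&\text{if }B_i\subseteq I.\end{cases}$$
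Then $\rk(D)\leq t+1\leq2t$. The coordinates $v_i$ are distinct, and $G_{R,J}$ is $g$-independent by Lemma \ref{lem:sub}. So each column of $D$ has fewer than $t+g\leq2t$ zeros.

For $b\in B_j\cap J$, the restriction to $U$ of column $b$ of $D\star G$ is
$$\big(D_{\beta(u)j}\,G_{ub}\big)_{u\in U}=\sum_{a\in R}w^{(j)}_a\varphi_{ab}\in\Sigma .$$
We conclude that $\rk(D\star G)\leq\dim\Sigma+|I\setminus U|\leq ts\leq\kappa^8$.
\end{proof}

\begin{remark}
The proof computes $D$ from a generator matrix by linear algebra, in polynomial time. It also gives a description by rational functions. Attach to each $u\in U$ the point
$$\xi_u\coloneqq\big((G_{a,v(u)})_{a\in R},\,(G_{ub'})_{b'\in S}\big)\in\LL^{t+|S|}.$$
For every column $b$, the entry $G_{ub}$ is the value at $\xi_u$ of a quadratic form divided by a linear form, whenever the latter does not vanish at $\xi_u$. Both forms are independent of $u$.
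\end{remark}

\subsection{Choice of the Parameters}

The integer $M$ trades the rank of the denominator against the rank of the numerator. We record two choices.

\begin{corollary}\label{cor:main}
Suppose that $\C$ and $\C^\perp$ have defect at most $g$.
\begin{enumerate}
\item There is an absolute constant $A$ with the following property. If $c\coloneqq((g+1)m\log q)^A$ and $q\geq c^2$, then $\C$ is of Cauchy type $(c,c)$.
\item Let $0<\varepsilon\leq1$. If $q$ is large enough in terms of $m$, $g$ and $\varepsilon$, then $\C$ is of Cauchy type $(80(g+1)m^3/\varepsilon,\ q^\varepsilon)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $M=\lceil\log Q\rceil$. Then $Q^{1/M}\leq2$. Since $2\leq m\leq\log Q$, we have $2t\leq\kappa^8\leq(\gamma\log Q)^A=c$ for a suitable absolute constant $A$. Hence Theorem \ref{thm:main} applies.

For (2), take $M=\lceil17m/\varepsilon\rceil$. Then $M+3\leq20m/\varepsilon$, so $2t\leq80\gamma m^3/\varepsilon$. Moreover, $\kappa=O_{m,g,\varepsilon}(q^{\varepsilon/17}\log q)$. Thus $\kappa^{16}\leq q^\varepsilon$ for large $q$, and Theorem \ref{thm:main} applies again.
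\end{proof}

\section{Consequences}\label{sec:consequences}

In this section we take $g=0$ and $M=\lceil\log Q\rceil$. We let $c=(m\log q)^A\geq\kappa^8$ be as in the proof of Corollary \ref{cor:main}(1).

\subsection{Density of MSRD Codes}

\begin{corollary}\label{cor:density}
If $q\geq c^2$, then there are at most $Q^{2cN}$ MSRD codes in $\LL^N$. Their proportion $\delta$ among the codes of dimension $k$ is either zero or satisfies
$$-k(N-k)-1\leq\log_Q\delta\leq-k(N-k)+2cN .$$
\end{corollary}

\begin{proof}
We combine Theorem \ref{thm:main} with Lemma \ref{lem:few}. Since $\ell\leq N/2$ and $m^2\leq t$, the number of MSRD codes is at most
$$Q^{(1+t(2+m^2)+\kappa^8)N}\leq Q^{2cN}.$$
The total number of codes of dimension $k$ lies between $Q^{k(N-k)}$ and $4Q^{k(N-k)}$.
\end{proof}

When $\ell\leq q-1$, linearized Reed-Solomon codes show that $\delta>0$. In this range we obtain $\log_Q\delta=-(1+o(1))k(N-k)$, whenever $\min\{k,N-k\}/c$ tends to infinity.

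\subsection{A Distinguisher for All MSRD Codes}

Assume that $\ell$, $k$ and $N-k$ are all at least $c$, and put $r\coloneqq\rho s$. For $i\in[r]$, choose distinct elements $u_i,v_i\in B_i$. Since $r+t$ and $r+s$ are at most $c$, we can also choose
\begin{itemize}
\item a set $I$ of size $k$ that contains every $u_i$ and no $v_i$;
\item a set $R\subseteq I\setminus\{u_1,\ldots,u_r\}$ of size $t$;
\item a set $S\subseteq J\setminus\{v_1,\ldots,v_r\}$ of size $s$.
\end{itemize}
These choices do not depend on the code. Every set of $k$ coordinates is an information set of an MSRD code of dimension $k$. For $G\in\LL^{I\times J}$, define
$$\Gamma(G)\coloneqq\big(G_{a,v_i}\,G_{u_i,b}\big)_{i\in[r],\,(a,b)\in R\times S}.$$

\begin{corollary}\label{cor:dist}
Let $q\geq c^2$. If $G$ is the systematic matrix at $I$ of an MSRD code, then $\rk\Gamma(G)<r$. If $G$ is uniformly random, then $\rk\Gamma(G)=r$ with probability at least $1-2c/Q$.
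\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thm:quadratic}. For the second, choose distinct pairs $(a_i,b_i)\in R\times S$, for $i\in[r]$. The corresponding minor of $\Gamma(G)$ is a polynomial of degree at most $2r$ in the entries of $G$.

The entries $G_{a,v_i}$ with $a\in R$ and $G_{u_i,b}$ with $b\in S$ are pairwise distinct variables. Setting $G_{a_i,v_i}=G_{u_i,b_i}=1$ and all the others to $0$ gives the minor the value $1$. So it is a nonzero polynomial, and the Schwartz-Zippel lemma concludes the proof.
\end{proof}

\subsection{On the Hypotheses}

\begin{remark}
The bounds must grow at least linearly with $m$. Let $q\geq3$, $\ell=k$, $n_i=2$ and $m=2k+1$. The code generated by $(\Id\mid G)$ is MSRD provided that, for every choice of subspaces of the spaces $\Fq^{B_i}$ with total dimension $k$, no nonzero codeword is orthogonal to all of them.

There are at most $(q+3)^k$ such choices, and each asks that a nonzero polynomial in $G$ of degree at most $k$ does not vanish. Since $k(q+3)^k\leq Q/2$, there are at least $Q^{k^2}/2$ MSRD codes; this is the argument of \cite{OPB}. If all of them are of Cauchy type $(c_1,c_2)$, then Lemma \ref{lem:few} gives $6c_1+2c_2\geq k-1=(m-3)/2$.
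\end{remark}

\begin{remark}\label{rem:additive}
Linearity over $\LL$ cannot be weakened to linearity over $\Fq$. Let $\ell\leq q-1$ and $m=m_1+m_2$, with $m_1,m_2\geq\max_in_i$. For $j=1,2$, let $\C_j\subseteq\Fq^{m_j\times N}$ be a linearized Reed-Solomon code of dimension $k$ over $\F_{q^{m_j}}$, written in matrix form. For every $\Fq$-linear map $\eta:\C_2\to\Fq^{m_1\times N}$, the space
$$\left\{\begin{pmatrix}y_1+\eta(y_2)\\ y_2\end{pmatrix} : y_1\in\C_1,\ y_2\in\C_2\right\}\subseteq\Fq^{m\times N}$$
has $Q^k$ elements. Its minimum distance is $N-k+1$, as one sees by separating the cases $y_2\neq0$ and $y_2=0$. This gives $q^{m_1m_2k(N-k)}$ distinct $\Fq$-linear MSRD codes, far more than Corollary \ref{cor:density} would allow for large $k$ and $N-k$.
\end{remark}

\section{Conclusions and Future Work}\label{sec:conclusions}

We have shown that, over a large base field, a Cauchy-type systematic matrix is forced by the minimum distance alone. It is a feature that twisted linearized Reed-Solomon codes share with every $\Fm$-linear MSRD code whose blocks have length at least two, and with every such code that is close to the Singleton bound together with its dual.

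Three questions remain open. The first is whether the denominator can always be taken of the form $\lambda_i-\lambda_j$, as in Example \ref{ex:lrs}. The second is whether the assumptions that $q$ is large and that $n_i\geq2$ can be removed. We need them to produce enough isometric codes in Theorem \ref{thm:quadratic}, and the case $n_i=1$ would give an inverse theorem for all MDS codes of large dimension and codimension. The third is whether the stacking construction of Remark \ref{rem:additive} is the only obstruction to an analogous theorem for $\Fq$-linear codes.

\end{document}
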